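\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$ }
\vcenter{\hbox{$#2#3$ }}\kern-.6\wd0}}
\def\dashint{\Xint-}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tail}{Tail}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A barrier proof of local regularity for mixed local and nonlocal problems with nonstandard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Ding, Fang and Zhang on local boundedness, H\"older continuity and the Harnack inequality for minimizers of functionals modelled on
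\[
u\mapsto\int_\Omega(|Du|^p-fu)\,dx+\iint\frac{|u(x)-u(y)|^q}{|x-y|^{N+sq}}\,dxdy,\qquad 1<p\le sq,\quad 0<s<1.
\]
The minimizer is compared with multiples of one barrier, which is infinite outside a ball. This replaces the Caccioppoli inequality and leaves a single level-set iteration, on a fixed ball. No hole filling, fractional Sobolev embedding or Krylov--Safonov covering is used. We also correct the term involving $f$ in the supremum estimate.
\begin{description}
\item[2020MSC:] 35B45; 35B65; 35R11; 49N60
\item[Keywords:] Mixed local and nonlocal functionals; Nonstandard growth; Barriers; Harnack inequality
\end{description}
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain. This paper concerns the minimizers of
\begin{equation}\label{E}
\mathcal E(u;\Omega):=\int_\Omega(F(x,Du)-fu)\,dx+\iint_{\mathcal C_\Omega}|u(x)-u(y)|^qK_{sq}(x,y)\,dxdy,
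\end{equation}
where $\mathcal C_\Omega:=\R^{2N}\setminus(\R^N\setminus\Omega)^2$. Here $F$ is a Carath\'eodory function, not necessarily convex, $a$ is measurable, and
\begin{gather}
\Lambda^{-1}|\xi|^p\le F(x,\xi)\le\Lambda|\xi|^p,\qquad K_{sq}(x,y)=\frac{a(x,y)}{|x-y|^{N+sq}},\qquad a(x,y)=a(y,x)\ge0,\label{FK}\\
1<p\le sq,\qquad 0<s<1.\label{exp}
\end{gather}
In particular $p<q$. Conditions \eqref{FK} and \eqref{exp} are in force throughout. We shall also refer to the conditions
\begin{gather}
0<a_0\le a(x,y)\le A_0\quad\text{in }\R^N\times\R^N,\label{a}\\
f\in L^\gamma_{\rm loc}(\Omega),\qquad \gamma>\max\Big\{\frac Np,\frac q{q-1}\Big\}.\label{f}
\end{gather}
The space $L^{q-1}_{sq}(\R^N)$ consists of those $v$ for which $|v(y)|^{q-1}(1+|y|)^{-N-sq}$ is integrable, and
\[
\Tail(v;x_0,r):=\Big(r^{sq}\int_{\R^N\setminus B_r(x_0)}\frac{|v(y)|^{q-1}}{|y-x_0|^{N+sq}}\,dy\Big)^{\frac1{q-1}}.
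\]

\begin{definition}
A measurable function $u:\R^N\to\R$ with $u\in W^{1,p}_{\rm loc}(\Omega)$ is a \emph{minimizer} if, for every ball $B\Subset\Omega$, the integrals in $\mathcal E(u;B)$ converge absolutely and $\mathcal E(u;B)\le\mathcal E(u-w;B)$ whenever $w\in W^{1,p}(\R^N)$ vanishes outside $B$ and $fw\in L^1(B)$.
\end{definition}

This local notion includes the minimizers of \cite[Definition 1.1]{DFZ}. If $u$ is a minimizer and $c\in\R$, then $c\pm u$ minimizes a functional of the same kind, with $F(x,\pm\xi)$ and $\pm f$ in place of $F$ and $f$.

\subsection{Overview of related literature}

The regularity theory of the fractional $p$-energy was developed by Di Castro, Kuusi and Palatucci \cite{DKP14,DKP16}, and by Cozzi \cite{Co} through fractional De Giorgi classes. Garain and Kinnunen \cite{GK} treated mixed equations with $p=q$. For different exponents, De Filippis and Mingione \cite{DM} studied the range $p>sq$, and Byun, Lee and Song \cite{BLS} studied mixed double phase functionals. In the range \eqref{exp}, the theorems below are due to Ding, Fang and Zhang \cite{DFZ}. Gradient regularity in this range is the subject of \cite{BT}.

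The proof in \cite{DFZ} adapts the scheme of \cite{DT,Co}. It begins with a Caccioppoli inequality obtained by hole filling, and runs three De Giorgi iterations on shrinking balls. Positivity is expanded by separate arguments in the local and nonlocal regimes. The Harnack inequality then requires a weak Harnack inequality, which rests on the Krylov--Safonov covering argument, as well as a tail estimate and an absorption lemma over radii. The recent work \cite{FZ} on nonlocal double phase functionals follows a similar route.

Several of our tools are borrowed. The competitor $\min\{u,\psi\}$, with a barrier $\psi$, is familiar from density estimates \cite{CC,SV}, and truncation along a barrier appears in the nonlocal De Giorgi method of Caffarelli, Chan and Vasseur \cite{CCV}. The use of the interaction between positive and negative parts comes from \cite{CCV,Co}, and the control of the positive tail from \cite{DKP14,Co}. The iteration is Stampacchia's \cite{St}, and the counting of layers in Lemma \ref{growth} is De Giorgi's \cite{DG}. Playing a power rate of expansion of positivity against a weighted supremum, so as to avoid coverings, is a classical device; see DiBenedetto \cite{DB} and the survey \cite{DMV}.

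Our contribution consists of two observations.
\begin{itemize}
\item For a barrier that blows up like a high power of the distance to a sphere, the error terms of \emph{both} energies are bounded by the integral of $u^q$ over the set where $u$ exceeds the barrier (Lemma \ref{comp}). One iteration then covers the degenerate case, the nondegenerate case and the critical mass lemma.
\item If the tail is estimated \emph{before} positivity is expanded, the nonlocal regime needs no argument of its own (Lemma \ref{growth}).
\end{itemize}
The only nontrivial outside results we use are the first-order inequalities of Sobolev, Morrey and Poincar\'e.

\subsection{Statements of the main results}

\noindent{\bf Notations.} We write $B_r=B_r(x_0)$, $v_\pm=\max\{\pm v,0\}$ and $\gamma'=\gamma/(\gamma-1)$. Suprema and infima are essential ones. Constants $c,C>0$ depend only on the \emph{data} $N,p,q,s,\Lambda,\gamma,a_0,A_0$ unless we say otherwise. As in \cite{DFZ},
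\[
h_r(t):=\frac{t^{p-1}}{r^p}+\frac{t^{q-1}}{r^{sq}},\qquad H_r(t):=t\,h_r(t).
\]

\begin{theorem}[Local boundedness]\label{th1}
Assume \eqref{a} and \eqref{f}, and let $u\in L^{q-1}_{sq}(\R^N)$ be a minimizer. For every $B_r\Subset\Omega$ and $\delta>0$,
\begin{align*}
\sup_{B_{r/2}}u\le{}&C_\delta H_r^{-1}\Big(\dashint_{B_r}H_r(u_+)\,dx\Big)+\delta h_r^{-1}\big(r^{-sq}\Tail^{q-1}(u_+;x_0,r/2)\big)\\
&+\delta h_r^{-1}\Big(\Big(\dashint_{B_r}|f|^\gamma dx\Big)^{1/\gamma}\Big),
\end{align*}
where $C_\delta$ depends only on the data and $\delta$.
\end{theorem}

In \cite[Theorem 1]{DFZ} (we always refer to the arXiv version), the last term has $g_r^{-1}$ in place of $h_r^{-1}$, where $g_r(t)=t^{\bar q-1}/r^{\bar q}$ and $\bar q=q/\gamma'$. That statement follows from ours when $\bar q=p$, since then $g_r\le h_r$. In general it is false, and $h_r$ is the sharp replacement; see Remark \ref{rem}.

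The next result allows the coefficient $a$ to vanish.

\begin{theorem}[Local boundedness]\label{th2}
Let $a\in L^\infty_{\rm loc}(\Omega\times\Omega)$. Assume either that $p>N$ and $f\in L^1_{\rm loc}(\Omega)$, or that $p\le N$, $\frac1q\ge\frac1p-\frac1N$ and \eqref{f} holds. Then a minimizer $u$ is locally bounded in $\Omega$ provided that
\[
\sup_{x\in\Omega}\int_{\R^N}a(x,y)\frac{|u(y)|^{q-1}}{(1+|y|)^{N+sq}}\,dy<\infty .
\]
\end{theorem}

For $p\le N$, \cite[Theorem 2]{DFZ} requires the stronger condition $\gamma>\max\{\frac q{q-p},\frac p{p-1},\frac Np\}$.

\begin{theorem}[H\"older continuity]\label{th3}
Assume \eqref{a} and \eqref{f}. Every minimizer $u\in L^{q-1}_{sq}(\R^N)$ belongs to $C^{0,\alpha}_{\rm loc}(\Omega)$, where $\alpha\in(0,1)$ depends only on the data.
\end{theorem}

\begin{theorem}[Harnack inequality]\label{th4}
Assume \eqref{a} and \eqref{f}. If a minimizer $u\in L^{q-1}_{sq}(\R^N)$ is nonnegative in $B_{2R}\Subset\Omega$, then
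\[
\sup_{B_R}u\le C\Big(\inf_{B_R}u+\Tail(u_-;x_0,R)+\big(R^{p-N/\gamma}\|f\|_{L^\gamma(B_{2R})}\big)^{\frac1{p-1}}\Big).
\]
\end{theorem}

This contains \cite[Theorem 4]{DFZ}, which assumes $R<1$, has one more nonnegative term on the right, and uses a weighted tail that is comparable to ours under \eqref{a}.

\subsection{Preliminaries}

Let $w\in W^{1,p}(\R^N)$ be nonnegative and let $E=\{w>0\}$ have finite measure. The Sobolev and H\"older inequalities give
\begin{equation}\label{sob}
\|w\|_{L^b}\le C|E|^{\frac1b-\frac1p+\frac1N}\|Dw\|_{L^p}\qquad\text{for }p\le b<\infty,\quad \tfrac1b\ge\tfrac1p-\tfrac1N,
\end{equation}
with $C=C(N,p,b)$. The fractional counterpart is elementary (compare \cite{SV}):
\begin{equation}\label{frac}
\int w^q\,dx\le C|E|^{\frac{sq}N}\iint\frac{|w(x)-w(y)|^q}{|x-y|^{N+sq}}\,dxdy.
\end{equation}
Indeed, $w$ vanishes on at least half of the ball of measure $2|E|$ centred at $x$, so the integral in $y$ is at least $c|E|^{-sq/N}w(x)^q$.

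We also need that, for $X\in\R$ and $Y\ge0$,
\begin{equation}\label{alg}
|X+Y|^q-|X|^q\ge c\,(Y^q+X_+^{q-1}Y)-CX_-^{q-1}Y.
\end{equation}
If $X\ge0$, the left side is at least $\max\{Y^q,qX^{q-1}Y\}$. If $X<0$ and $Y\ge3|X|$, it is at least $(Y/3)^q$. If $X<0$ and $Y<3|X|$, it is at least $-q|X|^{q-1}Y$ by convexity, while $Y^q\le3^{q-1}|X|^{q-1}Y$.

Finally, we measure the tail of a function $v\ge0$ and the source term together:
\[
T(v;B_r):=\int_{\R^N}\frac{v(y)^{q-1}\,dy}{(r+|y-x_0|)^{N+sq}},\qquad
\tau(v;B_r):=h_r^{-1}\Big(T(v;B_r)+\Big(\dashint_{B_r}|f|^\gamma dx\Big)^{1/\gamma}\Big).
\]
Since $M^{p-1}h_r(t)\le h_r(Mt)\le M^{q-1}h_r(t)$ for $M\ge1$, the function $h_r^{-1}$ is subadditive up to a constant. Put $m_0=2(N+sq)/(p-1)$ and $\beta=sq/(q-1)$. Then
\begin{align}
\tau(v+k;B_r)&\le C(\tau(v;B_r)+k)&&\text{for constants }k\ge0,\label{t1}\\
\tau(v;B_\rho(z))&\le(r/\rho)^{m_0}\tau(v;B_r)&&\text{if }B_\rho(z)\subset B_r,\label{t2}
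\end{align}
and, if $v=0$ in $B_r$ and $\rho\le r$,
\begin{equation}\label{t3}
\tau(v;B_\rho)\le C(\rho/r)^\beta\Tail(v;x_0,r)+C\big(\rho^{p-N/\gamma}\|f\|_{L^\gamma(B_\rho)}\big)^{\frac1{p-1}}.
\end{equation}
Here \eqref{t1} follows from $T(k;B_r)\le Ch_r(k)$. For \eqref{t2}, use $h_\rho\ge h_r$ and $r+|y-x_0|\le(r/\rho)^2(\rho+|y-z|)$. For \eqref{t3}, use $h_\rho^{-1}(\xi)\le\min\{(\rho^{sq}\xi)^{1/(q-1)},(\rho^p\xi)^{1/(p-1)}\}$.

\section{Barrier estimates}

We first rescale. Given $B_r\Subset\Omega$ and a level $t>0$, replace $u,f,a,F$ by
\[
\frac{u(x_0+rx)}t,\qquad\frac{f(x_0+rx)}{h_r(t)},\qquad a(x_0+rx,x_0+ry),\qquad\frac{r^p}{t^p}F\Big(x_0+rx,\frac{t\xi}r\Big),
\]
and divide the energy by $r^NH_r(t)$. Keeping the old names, we obtain a minimizer $u$ of
\begin{equation}\label{norm}
\int_{B_1}(\lambda F(x,Du)-fu)\,dx+\mu\iint_{\mathcal C_{B_1}}|u(x)-u(y)|^qK_{sq}\,dxdy,\qquad\lambda+\mu=1,
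\end{equation}
where $B_1=B_1(0)$, $\lambda=t^pr^{-p}/H_r(t)$ and $\mu=t^qr^{-sq}/H_r(t)$. We call this the \emph{normalization in $B_r$ at level $t$}.

In this section and in Lemma \ref{iter}, $u$ is a normalized minimizer and \eqref{a} is not imposed. We assume only \eqref{f}, $u\in L^q(B_1)$, $a\le A_0$ on $B_1\times B_1$ and, for some $L\ge1$,
\begin{equation}\label{L}
\|f\|_{L^\gamma(B_1)}+\mu\sup_{x\in B_1}\int_{\R^N}a(x,y)\frac{u_+(y)^{q-1}}{(1+|y|)^{N+sq}}\,dy\le L.
\end{equation}

Our barrier is
\[
\psi:=\zeta^{-n},\qquad\zeta(x):=\min\{1,2(1-|x|)_+\},\qquad n:=\max\Big\{\frac p{q-p},\frac{N+sq}{(1-s)(q-1)}\Big\}.
\]
Thus $\psi\ge1$, $\psi=1$ in $B_{1/2}$, and $\psi=+\infty$ outside $B_1$. For $1\le k\le2$ put
\[
w_k:=(u-k\psi)_+,\qquad E_k:=\{u>k\psi\}\subset B_1,\qquad Z(k):=\int_{E_k}u^q\,dx,
\]
and let
\[
\mathcal D(w):=\lambda\int|Dw|^p\,dx+\mu\iint|w(x)-w(y)|^qK_{sq}\,dxdy.
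\]

\begin{lemma}[Comparison with the barrier]\label{comp}
For $1\le k\le2$ we have $w_k\in W^{1,p}(\R^N)$ and
\[
\mathcal D(w_k)+\mu\iint w_k(x)\,u_-(y)^{q-1}K_{sq}\,dxdy\le CL\big(Z(k)+Z(k)^{1/\gamma'}\big),
\]
with $C$ independent of $\lambda$, $\mu$ and $a_0$.
\end{lemma}

\begin{proof}
Write $w=w_k$ and $E=E_k$. We compare $u$ with $v:=\min\{u,k\psi\}=u-w$, and use repeatedly that $1\le\psi\le u$ on $E$.

\emph{The local terms.} Since $(n+1)p\le nq$, we have $|D\psi|^p\le C\psi^q\le Cu^q$ on $E$. Hence the gradients of $(u-k\min\{\psi,j\})_+$, $j\ge1$, are dominated near $\overline{B_1}$ by the $L^p$ function $|Du|+2|D\psi|\chi_E$. Letting $j\to\infty$ shows that $w\in W^{1,p}(\R^N)$, with $Dw=(Du-kD\psi)\chi_E$. Thus $Dv=kD\psi$ on $E$ and $Dv=Du$ elsewhere, so that
\begin{equation}\label{loc}
\int_{B_1}\big(F(x,Du)-F(x,Dv)\big)\,dx\ge c\int|Dw|^p\,dx-CZ(k).
\end{equation}
Moreover, $\gamma'<q$ and H\"older's inequality give
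\begin{equation}\label{src}
\int|f|w\,dx\le\int_E|f|u\,dx\le LZ(k)^{1/\gamma'}.
\end{equation}

\emph{The nonlocal term.} By symmetry it suffices to consider pairs with $w(x)>w(y)$. Then $x\in E$. Put
\[
X=v(x)-v(y)=k\psi(x)-v(y),\qquad Y=w(x)-w(y),
\]
so that $u(x)-u(y)=X+Y$ and $0<Y\le u(x)$. If $u(y)<0$, then $X\ge u_-(y)$ and $Y=w(x)$. Hence $X_+^{q-1}Y\ge w(x)u_-(y)^{q-1}$ for all these pairs. Also, $v(y)\le k\psi(y)$ and $v(y)\le u(y)$ give
\[
X_-\le2|\psi(x)-\psi(y)|\qquad\text{and}\qquad X_-\le u_+(y).
\]
Let $\ell=\ell(x):=\frac14\zeta(x)^{1/(1-s)}$. In \eqref{alg} we use the first bound and Young's inequality when $|x-y|<\ell$, and the second bound otherwise. This gives
\begin{equation}\label{pt}
|v(x)-v(y)|^q+c\big(Y^q+w(x)u_-(y)^{q-1}\big)\le|u(x)-u(y)|^q+CG(x,y),
\end{equation}
where
\[
G(x,y):=\begin{cases}|\psi(x)-\psi(y)|^q,&|x-y|<\ell,\\ u(x)\,u_+(y)^{q-1},&|x-y|\ge\ell.\end{cases}
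\]
In $B_\ell(x)$ we have $\zeta\ge\zeta(x)/2$, so $B_\ell(x)\subset B_1$ and $|D\psi|\le C\zeta(x)^{-n-1}$ there. Outside $B_\ell(x)$ we have $1+|y|\le3|x-y|/\ell$. By \eqref{L} and the choice of $\ell$ and $n$, for a.e.\ $x\in E$,
\begin{align*}
\mu\int G(x,y)K_{sq}\,dy&\le C\zeta(x)^{-(n+1)q}\ell^{(1-s)q}+CL\,\ell^{-N-sq}u(x)\\
&\le C\psi(x)^q+CL\psi(x)^{q-1}u(x)\le CLu(x)^q.
\end{align*}
Now integrate \eqref{pt} against $2\mu K_{sq}$ over $\{w(x)>w(y)\}$, a set which contains all pairs with $w(x)u_-(y)>0$. The right side is finite. Adding $\lambda$ times \eqref{loc}, and using \eqref{src} and the minimality of $u$ in \eqref{norm}, we obtain the claim.
\end{proof}

\section{Local boundedness}

The following is the only level-set iteration in the paper.

\begin{lemma}\label{iter}
In the setting of Section 2, assume one of the following:
\begin{itemize}
\item[\rm(i)] \eqref{a} holds and $u\le L$ in $B_1$;
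\item[\rm(ii)] \eqref{a} holds;
\item[\rm(iii)] $\frac1q\ge\frac1p-\frac1N$.
\end{itemize}
Then there is $\varepsilon>0$ such that $\int_{B_1}u_+^q\,dx\le\varepsilon$ implies $u\le2$ in $B_{1/2}$. In case {\rm(i)}, $\varepsilon$ depends only on the data and $L$. In the other cases it also depends on $\lambda$ and $\mu$.
\end{lemma}

\begin{proof}
Constants in this proof have the same dependence as $\varepsilon$. We take $\varepsilon\le1$. Then $|E_k|\le Z(k)\le1$, and $\mathcal D(w_k)\le CZ(k)^{1-1/\gamma}$ by Lemma \ref{comp}. With $\theta:=\frac pN-\frac1\gamma>0$, we claim that
\begin{equation}\label{gain}
\int w_k^q\,dx\le CZ(k)^{1+\theta}.
\end{equation}
Under \eqref{a}, inequalities \eqref{sob} and \eqref{frac} and the condition $p\le sq$ give
\[
\int(\lambda w_k^p+\mu w_k^q)\,dx\le C|E_k|^{p/N}\mathcal D(w_k)\le CZ(k)^{1+\theta}.
\]
This proves \eqref{gain} in case (ii). It also does so in case (i), where $w_k^q\le L^{q-p}(\lambda w_k^p+\mu w_k^q)$ because $\lambda+\mu=1$. In case (iii), \eqref{sob} with $b=q$ gives
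\[
\int w_k^q\,dx\le C|E_k|^{1-\frac qp+\frac qN}\mathcal D(w_k)^{\frac qp}\le CZ(k)^{1+\frac qp\theta}\le CZ(k)^{1+\theta}.
\]

If $1\le k<l\le2$, then $w_k\ge(1-k/l)u$ on $E_l$. Therefore
\[
Z(l)\le C(l-k)^{-q}Z(k)^{1+\theta}.
\]
If $C2^{q+q/\theta}\varepsilon^\theta\le1$, induction yields $Z(2-2^{-j})\le2^{-jq/\theta}\varepsilon$ for all $j\ge0$. Hence $Z(2)=0$, that is, $u\le2\psi$ a.e.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th2}, and of $u\in L^\infty_{\rm loc}(\Omega)$ in Theorem \ref{th1}]
If $p>N$, Morrey's embedding applies. Otherwise, note first that $u\in L^q_{\rm loc}(\Omega)$. In Theorem \ref{th2} this is Sobolev's embedding. Under \eqref{a}, the finiteness of the double integral gives $u-u(y)\in L^q(B)$ for a.e.\ $y$ in any ball $B\Subset\Omega$.

Fix $B_r\Subset\Omega$ and normalize $u-j$, $j\in\mathbb N$, in $B_r$ at level $1$. The numbers $\lambda,\mu,L$ can be taken independent of $j$, while $\int_{B_r}(u-j)_+^q\,dx\to0$. By case (ii) or (iii) of Lemma \ref{iter}, $u\le j+2$ in $B_{r/2}$ for large $j$. The same applies to $-u$.
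\end{proof}

From now on \eqref{a} and \eqref{f} hold, and $u\in L^{q-1}_{sq}(\R^N)$ is a minimizer of \eqref{E}, in the original variables. Minimality will enter only through the next lemma.

\begin{lemma}\label{bdd}
Let $B_r\Subset\Omega$, $t>0$ and $M\ge1$. Suppose that $u\le Mt$ in $B_r$ and $\tau(u_+;B_r)\le Mt$. There are $C,\nu>0$, depending only on the data and $M$, such that:
\begin{itemize}
\item[\rm(a)] $\displaystyle\dashint_{B_{r/2}}|D(u-t)_+|^p\,dx+T(u_-;B_r)\dashint_{B_{r/2}}(u-t)_+\,dx\le CH_r(t)$;
\item[\rm(b)] if $|B_r\cap\{u>0\}|\le\nu|B_r|$, then $u\le2t$ in $B_{r/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Normalize in $B_r$ at level $t$. The left side of \eqref{L} is at most $Ch_r(Mt)/h_r(t)$, so \eqref{L} holds with some $L\ge M$ that depends only on the data and $M$. The normalized function satisfies $\int_{B_1}u_+^q\,dx\le M^q|B_1\cap\{u>0\}|$. Thus (b) follows from Lemma \ref{iter}(i). Part (a) is Lemma \ref{comp} with $k=1$, scaled back: indeed $w_1=(u-1)_+$ in $B_{1/2}$, and $K_{sq}(x,y)\ge a_0(1+|y|)^{-N-sq}$ for $x\in B_1$.
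\end{proof}

Both Theorem \ref{th1} and Theorem \ref{th4} will follow from one criterion, which turns thinness of level sets into a pointwise bound.

\begin{lemma}\label{thin}
Let $m\ge m_0$ and $0<\delta\le1$. There is $\nu\in(0,1)$, depending only on the data, $m$ and $\delta$, with the following property. If $B_r\Subset\Omega$, $t>0$ and
\begin{equation}\label{hyp}
|B_\rho(z)\cap\{u>t(r/\rho)^m\}|\le\nu|B_\rho|\qquad\text{for every }B_\rho(z)\subset B_r,
\end{equation}
then $\sup_{B_{r/2}}u\le2\cdot6^mt+\delta\,\tau(u_+;B_r)$.
\end{lemma}

\begin{proof}
Put $d(x)=1-|x-x_0|/r$, $\tau=\tau(u_+;B_r)$ and $S=\sup_{B_r}d^mu_+$. We know that $S<\infty$, and may assume that $S>0$. Let $\nu$ be given by Lemma \ref{bdd} for $M=4\cdot6^m/\delta$.

Fix $z\in B_r$ and set $\rho=rd(z)/2$, so that $\rho/r\le d\le3\rho/r$ in $B_\rho(z)$. The function $v=u-t(r/\rho)^m$ satisfies $v\le S(r/\rho)^m$ in $B_\rho(z)$, and $\tau(v_+;B_\rho(z))\le\tau\,(r/\rho)^m$ by \eqref{t2}. In view of \eqref{hyp}, Lemma \ref{bdd}(b) applies to $v$ at the level $(S+\tau)(r/\rho)^m/M$. It gives
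\[
d^mu\le3^m\Big(t+\frac{2(S+\tau)}M\Big)=3^mt+\delta2^{-m-1}(S+\tau)\qquad\text{a.e.\ in }B_{\rho/2}(z).
\]
As $z$ is arbitrary, $S$ obeys the same bound, and so $S\le2\cdot3^mt+\delta2^{-m}\tau$. It remains to note that $d\ge1/2$ in $B_{r/2}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
Let $t_0=H_r^{-1}(\dashint_{B_r}H_r(u_+)\,dx)$. We may assume $t_0>0$ and $\delta\le1$. Take $m=\max\{m_0,N\}$, $\nu$ from Lemma \ref{thin}, and $t=t_0/\nu$. Since $H_r(Mt_0)\ge MH_r(t_0)$ for $M\ge1$, Chebyshev's inequality gives
\[
|B_r\cap\{u>t(r/\rho)^m\}|\le\nu(\rho/r)^m|B_r|\le\nu|B_\rho|\qquad\text{for }\rho\le r.
\]
Hence $\sup_{B_{r/2}}u\le C_\delta t_0+\delta\,\tau(u_+;B_r)$. Using $h_r(u_+)\le h_r(t_0)+H_r(u_+)/t_0$ in $B_{r/2}$, we also find
\[
T(u_+;B_r)\le Ch_r(t_0)+Cr^{-sq}\Tail^{q-1}(u_+;x_0,r/2).
\]
The theorem follows on replacing $\delta$ by $\delta/C$.
\end{proof}

\begin{remark}\label{rem}
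The following example, which is not needed later, explains the last term in Theorem \ref{th1}. Let $p\ge2$, $F=|\xi|^p$ and $a\equiv1$. Take $\phi\in C_c^\infty(B_{1/2}(0))$ with $0\le\phi\le1=\phi(0)$, and put $u(x)=t\phi((x-x_0)/r)$. By convexity, $u$ is a minimizer when $f$ is defined by the Euler--Lagrange equation. This $f$ is bounded because $q>p\ge2$, and $|f|\le C_\phi h_r(t)$ by scaling.

Suppose the estimate held for $\delta=1$ with an increasing function $g_r$ in its last term. The tail vanishes, and the first term is at most $C|\operatorname{supp}\phi|^{1/q}t$, which is at most $t/2$ if the support is small. We would get $g_r(t/2)\le C_\phi h_r(t)$ for all $t>0$ and all small $r$. For $g_r(t)=t^{\bar q-1}/r^{\bar q}$, letting $t\to0$ forces $\bar q\ge p$, while taking $t=r^{(sq-p)/(q-p)}$ and $r\to0$ forces $\bar q\le p$. So the estimate printed in \cite{DFZ} fails here whenever $\bar q\ne p$.
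\end{remark}

\section{Local H\"older continuity}

When $u\ge0$ in $B_{4r}\Subset\Omega$, we write
\[
I(B_r):=\inf_{B_r}u+\tau(u_-;B_{4r}).
\]

\begin{lemma}[Expansion of positivity]\label{growth}
Let $u\ge0$ in $B_{4r}\Subset\Omega$. Then
\begin{equation}\label{tail}
\tau(u_+;B_{4r})\le CI(B_r).
\end{equation}
Moreover, for each $\nu\in(0,1)$ there is $\Gamma_\nu\ge1$, depending only on the data and $\nu$, such that
\begin{equation}\label{meas}
|B_r\cap\{u>\Gamma_\nu I(B_r)\}|\le\nu|B_r|.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove both claims with an arbitrary $t>I(B_r)$ in place of $I(B_r)$. For $k\ge t$, the function $v=4k-u$ satisfies $v\le4k$ in $B_{4r}$ and $v_+\le4k+u_-$ everywhere. By \eqref{t1} and \eqref{t2}, Lemma \ref{bdd} applies to $v$ at level $k$, in both $B_{2r}$ and $B_{4r}$, with $M$ depending only on the data.

\emph{Step 1: the tail.} For $k=t$, the conclusion of part (b) in $B_{2r}$ would be that $u\ge2t$ in $B_r$, which is false. Hence, for some $\nu_0>0$ depending only on the data,
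\begin{equation}\label{low}
|B_{2r}\cap\{u<4t\}|>\nu_0|B_{2r}|.
\end{equation}
Part (a) in $B_{4r}$ gives, for all $k\ge t$,
\begin{equation}\label{en}
\dashint_{B_{2r}}|Du|^p\chi_{\{u<3k\}}\,dx+T((u-4k)_+;B_{4r})\dashint_{B_{2r}}(3k-u)_+\,dx\le CH_r(k).
\end{equation}
For $k=2t$ the last average is at least $2\nu_0t$ by \eqref{low}. Thus $T((u-8t)_+;B_{4r})\le Ch_r(t)$, and so
\begin{equation}\label{T}
T(u_+;B_{4r})\le Ch_r(t).
\end{equation}
Since also $(\dashint_{B_{4r}}|f|^\gamma dx)^{1/\gamma}\le h_{4r}(t)$, this proves \eqref{tail}.

\emph{Step 2: the measure.} Constants may now depend on $\nu$. Suppose that $|B_r\cap\{u>\Gamma t\}|>\nu|B_r|$; we show that $\Gamma$ is bounded. By \eqref{T},
\[
\frac{(\Gamma t)^{q-1}}{r^{sq}}\le CT(u_+;B_{4r})\le C\Big(\frac{t^{p-1}}{r^p}+\frac{t^{q-1}}{r^{sq}}\Big).
\]
If $\Gamma$ is large, the last term can be absorbed on the left. Consequently
\[
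H_r(k)\le C(k/r)^p\qquad\text{for }t\le k\le\Gamma t,
\]
so the nonlocal scale disappears from the right side of \eqref{en}.

For $4t\le k\le\Gamma t/2$, the function $\phi=\min\{(u-k)_+,k\}$ vanishes on a fraction $\nu_0$ of $B_{2r}$ and equals $k$ on a fraction $2^{-N}\nu$. The $L^1$ Poincar\'e inequality, H\"older's inequality and \eqref{en} yield
\[
k\le Cr\dashint_{B_{2r}}|D\phi|\,dx\le Ck\Big(\frac{|B_{2r}\cap\{k<u<2k\}|}{|B_{2r}|}\Big)^{1-\frac1p}.
\]
So each of the disjoint layers $\{2^jt<u<2^{j+1}t\}$, $2\le j\le\log_2\Gamma-1$, fills a fixed fraction of $B_{2r}$. This bounds $\Gamma$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th3}]
Fix $B_R\Subset\Omega$, and put $\Phi=\|f\|_{L^\gamma(B_R)}^{1/(p-1)}$ and $\kappa=(p-N/\gamma)/(p-1)>0$. For $r\le R$ define
\[
\omega(r):=\sup_{B_r}u-\inf_{B_r}u,\qquad\vartheta(r):=\sup\Big\{\Tail(u-k;x_0,r):\inf_{B_r}u\le k\le\sup_{B_r}u\Big\}.
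\]
Let $0<\sigma\le1/4$. Of the two functions $u-\inf_{B_r}u$ and $\sup_{B_r}u-u$, one is at least $\omega(r)/2$ on at least half of $B_{\sigma r}$; call it $v$. Applying \eqref{meas} to $v$ with $\nu=1/4$, and setting $\eta=1/(4\Gamma_{1/4})$, we get
\[
2\eta\,\omega(r)\le\inf_{B_{\sigma r}}v+\tau(v_-;B_{4\sigma r}).
\]
Since $\omega(\sigma r)\le\omega(r)-\inf_{B_{\sigma r}}v$, this and \eqref{t3} give the first of the inequalities
\begin{align*}
\omega(\sigma r)&\le(1-2\eta)\omega(r)+C_1\sigma^\beta\vartheta(r)+C_1\Phi r^\kappa,\\
\vartheta(\sigma r)&\le C_1\omega(r)+C_1\sigma^\beta\vartheta(r).
\end{align*}
The second follows by splitting the tail integral at $\partial B_r$. The constant $C_1$ does not depend on $\sigma$, so we may fix $\sigma$ with $(C_1+\eta)\sigma^\beta\le(1-\eta)\eta/C_1$. Then $\Psi:=\omega+(\eta/C_1)\vartheta$ satisfies
\[
\Psi(\sigma r)\le(1-\eta)\Psi(r)+C_1\Phi r^\kappa.
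\]
Choose $0<\alpha<\min\{1,\kappa\}$ with $\sigma^\alpha\ge1-\eta/2$. By induction,
\[
\omega(\sigma^jR)\le\Psi(\sigma^jR)\le\sigma^{j\alpha}\big(\Psi(R)+2C_1\Phi R^\kappa/\eta\big),\qquad j\ge0.
\]
For fixed small $R$, the last factor is bounded uniformly as $x_0$ ranges over a compact subset of $\Omega$. Hence $u\in C^{0,\alpha}_{\rm loc}(\Omega)$.
\end{proof}

\section{Harnack inequality}

It remains to check that Lemma \ref{growth} supplies the hypothesis of Lemma \ref{thin}.

\begin{proof}[\bf Proof of Theorem \ref{th4}]
Let $B_{4r}(z)\subset B_{2R}$ and $r/2\le\rho\le r$. By \eqref{meas} with $\nu=2^{-N-1}$, we have $\inf_{B_\rho(z)}u\le CI(B_r(z))$. Together with \eqref{t2}, this gives $I(B_\rho(z))\le2^mI(B_r(z))$ for some $m\ge m_0$ depending only on the data. Repeating this step, we obtain
\begin{equation}\label{dbl}
I(B_\rho(z))\le(2r/\rho)^mI(B_r(z))\qquad\text{for all }0<\rho\le r.
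\end{equation}
Let $\nu$ be given by Lemma \ref{thin} for this $m$ and $\delta=1$.

Now set $r=R/10$ and $\tau_0=\tau(u_-;B_{2R})$. Fix $x\in B_R$ and $t>\inf_{B_r(x)}u+\tau_0$. If $B_\rho(z)\subset B_r(x)$, then $B_r(x)\subset B_{2r}(z)$ and $B_{8r}(z)\subset B_{2R}$. Hence $I(B_{2r}(z))\le Ct$ by \eqref{t2}, and \eqref{dbl} gives
\[
I(B_\rho(z))\le Ct(r/\rho)^m.
\]
By \eqref{meas}, condition \eqref{hyp} therefore holds in $B_r(x)$ with $C\Gamma_\nu t$ in place of $t$. Lemma \ref{thin}, \eqref{t2} and \eqref{tail} now yield
\[
\sup_{B_{r/2}(x)}u\le Ct+\tau(u_+;B_r(x))\le Ct+CI(B_r(x))\le Ct.
\]

Since $u$ is continuous, we have shown that $u(x)\le C(u(y)+\tau_0)$ whenever $x,y\in B_R$ and $|x-y|<r$. Any two points of $B_R$ are joined by twenty such steps along a segment, so
\[
\sup_{B_R}u\le C\Big(\inf_{B_R}u+\tau_0\Big).
\]
Finally, estimate $\tau_0$ by \eqref{t3} with $\rho=r=2R$, noting that $\Tail(u_-;x_0,2R)=2^\beta\Tail(u_-;x_0,R)$.
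\end{proof}

\end{document}
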